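\documentclass[12pt]{article}
\usepackage{hyperref,amssymb,amsmath,amsthm}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\begin{document}
\title{Return probabilities of integrated random walks are not holonomic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the probability that a random walk and its integrated walk are both at zero at time $n$ satisfies no linear recurrence with polynomial coefficients. This holds for every bounded integer step distribution that takes both signs. In particular, the central coefficients of the central Gaussian binomials do not form a holonomic sequence. We prove the same for the number of solutions of $\pm1\pm2\pm\dots\pm n=0$. The obstruction lies in the denominators of the correction terms in the local limit theorem.
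\end{abstract}

\section{Introduction and main result}
\subsection{Introduction}
A sequence $(a_n)_{n\geq0}$ is called holonomic, or P-recursive, if
\begin{equation}\label{eqn:rec}
 q_0(n)a_n+q_1(n)a_{n+1}+\dots+q_d(n)a_{n+d}=0,\qquad n\geq 0,
\end{equation}
for some complex polynomials $q_0,\dots,q_d$, not all zero. Equivalently, $\sum a_nz^n$ solves a linear differential equation with polynomial coefficients \cite{stanley}. Deciding whether a given model of walks is holonomic is a basic problem of enumeration, see e.g.\ \cite{brs,fgs,gp} and the book \cite{fs}.

The return probabilities of a random walk on $\Z^d$ with bounded steps are always holonomic, since they form the diagonal of a rational function \cite{lipshitz}. We show that a single integration of the walk always destroys this property.

Let $X,X_1,X_2,\dots$ be independent, identically distributed random variables with values in a finite subset of $\Z$, such that $\P(X>0)>0$ and $\P(X<0)>0$. The probabilities may be arbitrary real numbers. Put $S_n:=X_1+\dots+X_n$, $A_n:=S_1+\dots+S_n$, and
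$$
 u_n:=\P(S_n=A_n=0),\qquad v_n:=\P(A_n=0).
$$

\begin{thm}\label{thm:main}
For every integer $M\geq1$, the sequence $(u_{Mn})_{n\geq0}$ is not holonomic. If $\E X=0$, then $(v_{Mn})_{n\geq0}$ is not holonomic either.
\end{thm}

For the simple random walk these are classical counting sequences. The number $2^{4n}u_{4n}$ is the middle coefficient of the Gaussian binomial $\binom{4n}{2n}_q$. Hence the number of partitions of $\lfloor n^2/2\rfloor$ that fit into an $n\times n$ square is not holonomic. The number $2^nv_n$ counts the solutions of $\pm1\pm2\pm\dots\pm n=0$. Hence the middle coefficient of $(1+q)(1+q^2)\cdots(1+q^n)$, known from the Erd\H{o}s--Moser problem \cite{stanley2}, is not holonomic.

The first order asymptotics of these sequences are known. For the simple random walk and $n\to\infty$ through multiples of $4$,
\begin{equation}\label{eqn:first}
 u_n\sim\frac{4\sqrt3}{\pi}\,n^{-2},\qquad v_n\sim\sqrt{\frac6\pi}\,n^{-3/2}.
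\end{equation}
The first relation is contained in work of Tak\'acs \cite{takacs} and in the local limit theorem for $(S_n,A_n)$ of Aurzada, Dereich, and Lifshits (\cite{adl}, Proposition~1). For the second see Sullivan \cite{sullivan}. We know of no earlier result that decides holonomicity of either sequence, for any step distribution.

The standard asymptotic tests do not apply to (\ref{eqn:first}). They look for a scale that holonomic sequences cannot have \cite{fgs}, or for an irrational exponent, which the theory of $G$-functions excludes \cite{garoufalidis,brs}. Here the exponents are rational and the expansions continue in integer powers of $1/n$. For example,
$$
 v_n=\sqrt{\frac6\pi}\,n^{-3/2}\Bigl(1-\frac{6}{5n}+\frac{589}{560n^2}+O(n^{-3})\Bigr).
$$
We also use $G$-functions, but we extract information on the denominators of the higher coefficients. Rapidly growing denominators were observed by Garoufalidis and Zagier \cite{gz} for related formal Gaussian integrals in quantum topology. The difficulty here is to prove a lower bound, that is, to exclude cancellation.

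Our argument does not decide whether the generating functions satisfy non-linear differential equations, and it does not cover walks that are integrated more than once.

The paper is organized as follows. In the next subsection we fix notation and state three propositions. Section~\ref{sec:llt} gives the complete asymptotic expansion of $u_n$ and $v_n$. Section~\ref{sec:den}, the core of the paper, bounds the denominators of its coefficients from below. Section~\ref{sec:hol} bounds such denominators from above for holonomic sequences. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\subsection{Overview of the proof and notation}
Until Section~\ref{sec:proof} we assume that $\E X=0$. Let $\kappa_j$ be the $j$-th cumulant of $X$. Let $h$ be the largest integer such that the support of $X$ lies in one residue class modulo $h$. We treat $u_n$ (the \emph{pinned case}) and $v_n$ (the \emph{free case}) together. With $B_l(\cdot)$ denoting the Bernoulli polynomials, set
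$$
\begin{array}{l|c|c|c|c|c}
 & \lambda_k & \beta_{b,l} & \sigma^2 & \gamma & \alpha\\ \hline
\text{pinned case} & k-\frac{n+1}2 & 2^{l-b}B_l(\frac12)\,1_{\{b\text{ even}\}} & \kappa_2/12 & 1/2 & 2\\
\text{free case} & k & B_l(1) & \kappa_2/3 & 0 & 3/2
\end{array}
$$
Since $\sum_{k=1}^n\lambda_k^b=(B_{b+1}(\lambda_n+1)-B_{b+1}(\lambda_1))/(b+1)$, in both cases we have
\begin{equation}\label{eqn:faulhaber}
 \frac1{b!}\sum_{k=1}^n\lambda_k^b=\sum_{l=0}^b\frac{\beta_{b,l}}{l!\,(b+1-l)!}\,n^{b+1-l}.
\end{equation}

By a \emph{triple} we mean a triple $(a,b,l)$ of non-negative integers with $a+b\geq2$ and $l\leq b$. In the free case we also require $a=0$. Its \emph{weight} is $w:=a+b-2+2l$. Define the formal series
\begin{equation}\label{eqn:E}
 F(x,y,\delta):=\sum_{(a,b,l)}\frac{\kappa_{a+b}\,\beta_{b,l}}{a!\,l!\,(b+1-l)!}\,x^ay^b\delta^w.
\end{equation}
Its part of weight zero is the quadratic form $Q(x,y)=(\kappa_2x^2+\sigma^2y^2)/2$ in the pinned case, and $Q(x,y)=\sigma^2y^2/2$ in the free case.

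For a polynomial $P$ let $L(P):=\E P(\ii Z_1,\ii Z_2)$, where $Z_1,Z_2$ are independent centered Gaussian variables with variances $1/\kappa_2$ and $1/\sigma^2$. Thus odd powers are sent to zero, and
\begin{equation}\label{eqn:L}
 L(x^{2j}y^{2m})=(2j-1)!!\,(2m-1)!!\,(-\kappa_2)^{-j}(-\sigma^2)^{-m}.
\end{equation}
Odd powers of $\delta$ in $e^{F-Q}$ come with odd total degree in $(x,y)$. So we may define numbers $c_0=1,c_1,c_2,\dots$ by
\begin{equation}\label{eqn:ck}
 L\bigl(e^{F-Q}\bigr)=\sum_{k\geq0}c_k\delta^{2k}.
\end{equation}

\begin{prop}\label{prop:llt}
There is a constant $C>0$ such that, as $n\to\infty$ through multiples of $2h$, the probability $u_n$, respectively $v_n$, has the asymptotic expansion $Cn^{-\alpha}\sum_{k\geq0}c_kn^{-k}$.
\end{prop}

For a sequence $(a_k)$ of algebraic numbers, let $D_m(a)$ be the least positive integer $D$ such that $Da_0,\dots,Da_m$ are algebraic integers. We say that $(a_k)$ has \emph{exponential denominators} if $\log D_m(a)=O(m)$.

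\begin{prop}\label{prop:den}
If all probabilities $\P(X=x)$ are algebraic, then
$$
 \lim_{m\to\infty}\frac1m\log D_m(c)=\infty.
$$
\end{prop}

A series $\sum a_nz^n$ with algebraic coefficients is a \emph{$G$-function} if $(a_n)$ is holonomic, has exponential denominators, and all Galois conjugates of $a_n$ are bounded by $e^{O(n+1)}$.

\begin{prop}\label{prop:hol}
Let $\sum a_nz^n$ be a $G$-function. Suppose that $a_n$ has the asymptotic expansion $Cn^{-\alpha}\sum_{k\geq0}d_kn^{-k}$, where $C\in\C\setminus\{0\}$, $\alpha\in\Q$, $d_0=1$, and all $d_k$ are algebraic. Then $(d_k)$ has exponential denominators.
\end{prop}

These propositions give Theorem~\ref{thm:main} for centered laws with algebraic probabilities. The general case follows by tilting and specialization.

The idea behind Proposition~\ref{prop:den} is as follows. For a prime $p$, the power sum (\ref{eqn:faulhaber}) with $b=p-1$ has a factor $p$ in its denominator. The $r$-th power of the corresponding term of $F$ contributes $p^{-r}$, and the Gaussian moment cancels only about half of these factors. Summing over $r$ and $p$ leads to a divergent harmonic series. This works unless $p$ divides $\kappa_{p-1}$. For such primes many terms are of the same $p$-adic size, and we evaluate their sum in closed form.

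\section{Local limit expansion for $(S_n,A_n)$}\label{sec:llt}
\subsection{Proof of the expansion (Proposition~\ref{prop:llt})}
We use Fourier inversion, as is done in \cite{adl} for the leading term and the simple random walk. Let $\varphi(t):=\E e^{\ii tX}$ and $T_n:=\sum_{k=1}^nkX_k=(n+1)S_n-A_n$. Then $u_n=\P(S_n=T_n=0)$. Reversing the order of the steps shows that $v_n=\P(T_n=0)$.

If $2h$ divides $n$, then $S_n$ and $T_n$ take values in $h\Z$. With $J:=[-\pi/h,\pi/h]$ we therefore have
$$
 u_n=\Bigl(\frac h{2\pi}\Bigr)^2\int_{J^2}\prod_{k=1}^n\varphi(t_1+\lambda_kt_2)\,dt_1dt_2,\qquad
 v_n=\frac h{2\pi}\int_J\prod_{k=1}^n\varphi(\lambda_kt_2)\,dt_2.
$$
In the first integral we shifted $t_1$ by $(n+1)t_2/2$, using that the integrand has period $2\pi/h$ in $t_1$.

The function $1-|\varphi|^2$ has period $2\pi/h$. It vanishes only at the multiples of this period, and there to order exactly two. Hence $|\varphi(t)|\leq\exp(-c\sin^2(ht/2))$ for some $c>0$. Substitute $t_1=\xi n^{-1/2}$ and $t_2=\eta n^{-3/2}$, with $\xi=0$ in the free case, and put $\rho:=1+|\xi|+|\eta|$. By Lemma~\ref{lem:sin} below, both integrands are bounded in modulus by
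$$
 \exp\bigl(-c'\min\{n,\xi^2+\eta^2\}\bigr).
$$
In the free case, one writes $kt_2=\frac{n+1}2t_2+(k-\frac{n+1}2)t_2$, reduces the first summand modulo $2\pi/h$, and discards the term $ns^2$ in the lemma. So the region $\rho>n^{1/10}$ contributes less than any power of $n$.

On the region $\rho\leq n^{1/10}$, we expand $\log\varphi$ at zero. By (\ref{eqn:faulhaber}), with $\delta=n^{-1/2}$,
$$
 \sum_{k=1}^n\log\varphi(t_1+\lambda_kt_2)
 =\sum_{a+b\geq2}\kappa_{a+b}\frac{(\ii t_1)^a(\ii t_2)^b}{a!\,b!}\sum_{k=1}^n\lambda_k^b
 =F(\ii\xi,\ii\eta,\delta),
$$
where the terms of $F$ are grouped according to $a+b$. The terms with $a+b\geq j$ sum to $O(\delta^{j-2}\rho^j)$, and $F-Q=O(\delta\rho^3)=o(1)$. Hence, for every $W$, the function $e^{F-Q}$ equals its formal expansion up to $\delta^W$ plus an error $O(\delta^{W+1}\rho^{3W+3})$.

Now integrate against $e^{Q(\ii\xi,\ii\eta)}$ and extend the integrals of the polynomial terms to the whole space. By (\ref{eqn:ck}) we obtain the assertion, with $C=h^2/(2\pi\sigma\sqrt{\kappa_2})$ in the pinned case and $C=h/(\sigma\sqrt{2\pi})$ in the free case. \qed

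\subsection{An auxiliary lemma}
\begin{lem}\label{lem:sin}
There is $c>0$ such that, for $n\geq2$ and $|s|,|t|\leq1/2$,
$$
 \sum_{k=1}^n\sin^2\Bigl(\pi\bigl(s+(k-\tfrac{n+1}2)t\bigr)\Bigr)\geq c\min\{n,\ ns^2+n^3t^2\}.
$$
\end{lem}

\begin{proof}
The sum equals $\frac n2(1-f\cos2\pi s)$, where
$$
 f:=\frac1n\sum_{k=1}^n\cos\bigl(2\pi(k-\tfrac{n+1}2)t\bigr)=\frac{\sin\pi nt}{n\sin\pi t}.
$$
If $|t|\geq1/n$, then $|f|\leq1/2$ and we are done. Otherwise $f\geq0$. The inequality $\cos\theta\leq1-2\theta^2/\pi^2$, valid for $|\theta|\leq\pi$, then gives $f\leq1-n^2t^2/2$ and $\cos2\pi s\leq1-8s^2$. So $1-f\cos2\pi s$ is at least $1$ if $\cos2\pi s\leq0$, and at least $\max\{8s^2,n^2t^2/2\}$ otherwise.
\end{proof}

\section{Denominators of the coefficients}\label{sec:den}
In this section the probabilities $\P(X=x)$ lie in a number field $K$. For each prime $p$ we choose a prime ideal of $K$ above $p$ and denote its valuation by $\nu$. We only consider primes $p\geq5$ that are unramified in $K$, at which all probabilities are integral and $\kappa_2$ is a unit. This excludes finitely many primes. Then $\nu(p)=1$, $\nu(\sigma^2)=0$, and all cumulants are integral. Congruences refer to the chosen ideal.

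\subsection{Congruences for the cumulants}
\begin{lem}\label{lem:kummer}
We have $\kappa_p\equiv0$, and $\kappa_{j+p-1}\equiv\kappa_j$ for all $j\geq2$.
\end{lem}

\begin{proof}
The moment $\E X^p$ is a sum of products of cumulants, indexed by the set partitions of $\Z/p\Z$. Translations permute these partitions and fix only the two trivial ones. Hence $\kappa_p+\kappa_1^p\equiv\E X^p\equiv\E X=0$, and $\kappa_1=0$ gives the first claim.

Let $g(z):=\E z^X$ and $\partial:=z\frac{d}{dz}$. Then $\kappa_j$ is the value of $\partial^{j-1}(\partial g/g)$ at $z=1$. Over the residue field, $\partial^p$ is a derivation of the ring generated by $z^{\pm1}$ and $1/g$, and it agrees with $\partial$ on $z$. Thus $\partial^p=\partial$, which gives the second claim.
\end{proof}

\subsection{The valuation of special coefficients}
\begin{lem}\label{lem:key}
Let $N\geq1$ and $r:=2N+1$. For every sufficiently large prime $p$ we have $\nu(c_k)=-N-1$, where
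$$
 2k=\begin{cases} r(p-3)&\text{if }\kappa_{p-1}\not\equiv0,\\ r(p-1)&\text{if }\kappa_{p-1}\equiv0.\end{cases}
$$
\end{lem}

\begin{rem}
For the simple random walk, $\kappa_{p-1}\equiv0$ holds exactly when $2^{p-1}\equiv1\pmod{p^2}$. It is not known that infinitely many primes fail this congruence. So the second case is needed even for this walk.
\end{rem}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $p>2r+3$. Expanding the exponential in (\ref{eqn:ck}), we write $c_k$ as a finite sum of \emph{terms}. There is one term for each multiset of triples of positive weight whose total weight is $2k$. It is the product of the corresponding coefficients in (\ref{eqn:E}), divided by the factorials of the multiplicities, and multiplied by $L(x^{m_1}y^{m_2})$. Here $m_1=\sum a$ and $m_2=\sum b$, and we may assume that both are even. We call a number \emph{negligible} if its valuation is at least $-N$.

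1.) We first count the factors $p$ in the denominator of a term. For a triple that occurs in it, put
$$
 s_x:=\Bigl\lfloor\frac ap\Bigr\rfloor,\qquad
 s_y:=\Bigl\lfloor\frac{b+1-l}p\Bigr\rfloor+\Bigl\lfloor\frac l{p-1}\Bigr\rfloor,\qquad s:=s_x+s_y.
$$
We say that the triple has $s_x$ \emph{$x$-poles} and $s_y$ \emph{$y$-poles}.

The numbers $a$, $b+1$, $l$ and all multiplicities are at most $rp<p(p-1)$. In this range $\nu(j!)=\lfloor j/p\rfloor$. By the von Staudt--Clausen theorem, $\nu(\beta_{b,l})\geq0$ unless $l$ is a positive multiple of $p-1$. In that case $\nu(\beta_{b,l})\geq-1$ and $\lfloor l/p\rfloor=l/(p-1)-1$. Hence the coefficient of the triple in (\ref{eqn:E}) has valuation at least $\nu(\kappa_{a+b})-s$.

The definitions give
\begin{equation}\label{eqn:deg}
 a\geq ps_x,\qquad b\geq(p-1)s_y.
\end{equation}
Moreover, since $w=a+(b+1-l)+3l-3$,
\begin{equation}\label{eqn:weight}
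 w\geq ps-3\quad\text{if }l=0,\qquad w\geq ps\quad\text{if }l\geq1.
\end{equation}
In particular $w\geq(p-3)s$.

A triple of multiplicity $\mu\geq p$ has weight less than $r$, so it has no poles. From its copies we form $\lfloor\mu/p\rfloor=\nu(\mu!)$ disjoint \emph{blocks} of $p$ copies. Each block counts as one $x$-pole if $a\geq1$, and as one $y$-pole otherwise. A block has weight at least $p$, and it adds at least $p$ to $m_1$ or $m_2$, respectively.

Let $s_1$ and $s_2$ be the total numbers of $x$-poles and $y$-poles of the term. Then
$$
 (p-3)(s_1+s_2)\leq2k\leq r(p-1)<(r+1)(p-3),
$$
so $s_1+s_2\leq r$. By (\ref{eqn:deg}) we have $m_1\geq ps_1$ and $m_2\geq(p-1)s_2$. Counting the odd multiples of $p$ below the even numbers $m_1$ and $m_2$, we get from (\ref{eqn:L}) that
$$
 \nu\bigl(L(x^{m_1}y^{m_2})\bigr)\geq\lceil s_1/2\rceil+\lfloor s_2/2\rfloor.
$$
Therefore the term has valuation at least
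\begin{equation}\label{eqn:val}
 -\lfloor s_1/2\rfloor-\lceil s_2/2\rceil+\sum\nu(\kappa_{a+b})\ \geq\ -N-1.
\end{equation}
It is negligible unless $s_1+s_2=r$, the number $s_2$ is odd, and all cumulants that occur are units.

2.) Suppose that $\kappa_{p-1}\not\equiv0$ and $2k=r(p-3)$. A term with $r$ poles contains no blocks, and each of its triples must satisfy $w=(p-3)s$ with $s\geq1$. By (\ref{eqn:weight}) this forces $s=1$, $l=0$ and $a+b=p-1$, so the triple is $(0,p-1,0)$. Hence the only term that may be non-negligible is
$$
 \frac1{r!}\Bigl(\frac{\kappa_{p-1}\beta_{p-1,0}}{p!}\Bigr)^rL\bigl(y^{r(p-1)}\bigr).
$$
There are exactly $N$ odd multiples of $p$ below $r(p-1)$. So this term has valuation $-r+N=-N-1$, as required.

3.) From now on let $\kappa_{p-1}\equiv0$ and $2k=r(p-1)$. By (\ref{eqn:weight}), a triple with $w<(p-1)s$ has $l=0$ and $a+b\in\{p-1,p,2p-1\}$. By our assumption and Lemma~\ref{lem:kummer}, its cumulant is not a unit. In a non-negligible term all triples thus satisfy $w\geq(p-1)s$. Since such a term has $r$ poles, it contains no blocks, and all its triples satisfy
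\begin{equation}\label{eqn:critical}
 s\geq1,\qquad l=0,\qquad a+b=(p-1)s+2.
\end{equation}

Write $a=pa_1+a_0$ and $b+1=pb_1+b_0$ in base $p$. Then $s=a_1+b_1$, and the triples (\ref{eqn:critical}) correspond to the digits with
$$
 a_0+a_1+b_0+b_1=3,\qquad b_0+b_1\geq1,\qquad a_1+b_1\geq1,
$$
where $a_0=a_1=0$ in the free case. Put $a':=a_0+a_1$ and $b':=b_0+b_1-1$, so that $a'+b'=2$.

We have $\kappa_{a+b}\equiv\kappa_2$ by Lemma~\ref{lem:kummer}. Since $p-1$ divides $b-b'$, the numbers $\beta_{b,0}$ and $\beta_{b',0}$ are both zero or are congruent units. By Wilson's theorem, $a!/(-p)^{a_1}\equiv a_1!\,a_0!$, and similarly for $(b+1)!$. Set
\begin{equation}\label{eqn:UV}
 U=-x^p/p,\qquad V=-y^p/p.
\end{equation}
Up to a factor congruent to $1$, and omitting the power of $\delta$, the summand of (\ref{eqn:E}) that belongs to our triple is
$$
 \frac{\kappa_2\,\beta_{b',0}}{y}\cdot\frac{U^{a_1}x^{a_0}}{a_1!\,a_0!}\cdot\frac{V^{b_1}y^{b_0}}{b_1!\,b_0!}.
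$$
By the binomial theorem, these expressions add up to
\begin{align*}
 R&:=\sum_{a'+b'=2}\frac{\kappa_2\,\beta_{b',0}}{y}\,\frac{(x+U)^{a'}(y+V)^{b'+1}}{a'!\,(b'+1)!}-Q(x,y)\\
 &=\Bigl(1+\frac Vy\Bigr)Q(x+U,y+V)-Q(x,y),
\end{align*}
where again $a'=0$ in the free case.

Regard $U,V$ as independent variables for a moment, and write
$$
 e^R=\sum_{s_1,s_2\geq0}R_{s_1,s_2}(x,y)\,U^{s_1}V^{s_2},\qquad R_{s_1,s_2}\in K[x,y,y^{-1}].
$$
These Laurent polynomials do not depend on $p$. For $s_1+s_2=r$ their coefficients are integral at $p$, and their exponents are at most $2r$ in absolute value. By (\ref{eqn:val}), multiplying a term by a factor congruent to $1$ changes it by a negligible amount. Hence, up to a negligible amount,
\begin{equation}\label{eqn:reduced}
 c_k=\sum_{\substack{s_1+s_2=r\\ s_2\text{ odd}}}L\bigl(R_{s_1,s_2}(x,y)\,U^{s_1}V^{s_2}\bigr),
\end{equation}
with the substitution (\ref{eqn:UV}).

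4.) We now evaluate (\ref{eqn:reduced}). Let $s_1$ be even and $s_2$ odd, with $s_1+s_2=r$. By (\ref{eqn:L}), the number
$$
 \omega_{s_1,s_2}:=L\bigl(U^{s_1}V^{s_2}y^{-1}\bigr)
$$
has valuation $-r+s_1/2+(s_2-1)/2=-N-1$.

We use the recurrences $L(x^{j+2})=-(j+1)L(x^j)/\kappa_2$ and $L(y^{j+2})=-(j+1)L(y^j)/\sigma^2$. For $0\leq e\leq2r$ and $|f|\leq2r$ they give
$$
 \frac{L(x^{ps_1+e})}{L(x^{ps_1})}\equiv L(x^e),\qquad
 \frac{L(y^{ps_2+f})}{L(y^{ps_2-1})}\equiv
 \begin{cases}(\sigma^2/2)^m/m!&\text{if }f=-1-2m,\ m\geq0,\\ 0&\text{otherwise.}\end{cases}
$$
Indeed, for even $f$ the moment vanishes, and for odd $f\geq1$ the quotient contains the factor $ps_2$. For $f=-1-2m$ the quotient equals $\prod_{j=1}^m\sigma^2/(2j-ps_2)$.

In every case, the right-hand side of the second congruence is the residue of $y^fe^{\sigma^2y^2/2}$ at $y=0$. Let $L_x$ denote $L$ acting on the variable $x$ only. Up to a negligible amount we obtain
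\begin{equation}\label{eqn:res}
 c_k=\sum_{\substack{s_1+s_2=r\\ s_2\text{ odd}}}\omega_{s_1,s_2}\,\Res_{y=0}\bigl(e^{\sigma^2y^2/2}\,L_xR_{s_1,s_2}\bigr).
\end{equation}

A Gaussian integration shows that, for small $\theta$ and $U$,
$$
 L_x\exp\Bigl(\frac{\kappa_2}2\bigl((1+\theta)(x+U)^2-x^2\bigr)\Bigr)=(1+\theta)^{-1/2}.
$$
This is therefore an identity of power series in $\theta$ and $U$. We apply it with $\theta=V/y$ in the pinned case; in the free case $R$ contains neither $x$ nor $U$. In both cases,
$$
 e^{\sigma^2y^2/2}\,L_xe^R
 =\Bigl(1+\frac Vy\Bigr)^{-\gamma}\exp\Bigl(\frac{\sigma^2y^2}2\Bigl(1+\frac Vy\Bigr)^3\Bigr)
 =\sum_{j\geq0}\frac{(\sigma^2y^2/2)^j}{j!}\Bigl(1+\frac Vy\Bigr)^{3j-\gamma}.
$$
This does not depend on $U$, so only $s_1=0$ contributes to (\ref{eqn:res}). In the coefficient of $V^r$, the $j$-th summand is a multiple of $y^{2j-r}$, so only $j=N$ contributes to the residue. Thus, up to a negligible amount,
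$$
 c_k=\omega_{0,r}\,\frac{(\sigma^2/2)^N}{N!}\binom{3N-\gamma}{2N+1}.
$$
The binomial coefficient is non-zero for $\gamma=1/2$. It is also non-zero for $\gamma=0$, because $N\geq1$. Since it does not depend on $p$, it is a unit for all large $p$. Hence $\nu(c_k)=-N-1$.
\end{proof}

\subsection{Proof of the lower bound (Proposition~\ref{prop:den})}
Fix $N_0$, and choose $p_0$ such that Lemma~\ref{lem:key} applies to all $N\leq N_0$ and all primes $p>p_0$. If $1\leq N\leq N_0$ and $p_0<p\leq2m/(2N+1)$, then the index $k$ in the lemma is at most $m$. So $p^{N+1}$ divides $D_m(c)$. Consequently,
$$
 \log D_m(c)\geq\sum_{N=1}^{N_0}\ \sum_{p_0<p\leq2m/(2N+1)}\log p.
$$
By the prime number theorem,
$$
 \liminf_{m\to\infty}\frac1m\log D_m(c)\geq\sum_{N=1}^{N_0}\frac2{2N+1}.
$$
Letting $N_0\to\infty$ completes the proof. \qed

\section{Expansions of holonomic sequences}\label{sec:hol}
Here we prove Proposition~\ref{prop:hol}. We use the following theorem of Andr\'e, Chudnovsky, and Katz, see \cite{andre}, Section~3, or \cite{fr}, Section~4.

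\begin{thm}\label{thm:ack}
Consider a linear differential equation over $\Qbar(z)$ of minimal order satisfied by a $G$-function. Near any $\zeta\in\Qbar$, every solution is a finite $\C$-linear combination of functions
$$
 (\zeta-z)^e\,\log^j(\zeta-z)\,g(\zeta-z),
$$
where $e\in\Q$, $j\geq0$ is an integer, and $g$ is a $G$-function.
\end{thm}

We also need an elementary fact. A polynomial is called integer-valued if it maps $\Z$ to $\Z$.

\begin{lem}\label{lem:intval}
Let $e\in\Q$ have denominator $q$, and let $\ell_m:=\operatorname{lcm}(1,\dots,m)$. If $P$ is integer-valued of degree at most $m$, then $q^{2m}\ell_m^jP^{(j)}(e)\in\Z$ for all $j\geq0$.
\end{lem}

\begin{proof}
With $\Delta$ the forward difference, $P'=\sum_{i=1}^m(-1)^{i-1}\Delta^iP/i$. So $\ell_mP'$ is integer-valued, and it suffices to treat $j=0$. If a prime $p$ does not divide $q$, then $P(e)$ is $p$-integral, because $\Z$ is dense in $\Z_p$. If $p$ divides $q$, we use that $m!\,q^mP(e)\in\Z$ and that $p$ divides $m!$ at most $m$ times.
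\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hol}]
The series $\sum a_nz^n$ has radius of convergence $1$. It has finitely many singularities $\zeta$ on the unit circle. They are algebraic and of the form described in Theorem~\ref{thm:ack}. By singularity analysis (\cite{fs}, Sections~VI.2--VI.5), for every $B$ the number $a_n$ is, up to $O(n^{-B})$, a finite linear combination of sequences
$$
 \zeta^{-n}n^{-\beta}\log^jn,\qquad \beta\in\Q,\quad\beta\leq B.
$$
The combination is found by extracting coefficients term by term from the local expansions.

A non-trivial linear combination of the sequences $\zeta^{-n}$ does not tend to zero. So the coefficients of such an expansion are unique. Therefore $Cd_k$ is the coefficient of $n^{-\alpha-k}$, without logarithm, in the contribution of $\zeta=1$.

Locally uniformly in $\tau\in\C$, one has the asymptotic expansion
$$
 [z^n](1-z)^{-\tau}\sim\frac{n^{\tau-1}}{\Gamma(\tau)}\sum_{l\geq0}E_l(\tau)\,n^{-l},
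$$
where $E_l$ is a polynomial of degree $2l$ (\cite{fs}, Theorem~VI.1). For a positive integer $\tau$, the left-hand side is $(n+1)\cdots(n+\tau-1)/\Gamma(\tau)$. So $E_l$ takes integer values at all positive integers, and hence it is integer-valued.

Let $g(z)=\sum g_mz^m$ be a $G$-function. The contribution of the function $(1-z)^e\log^j(1-z)\,g(1-z)$ is the formal series
$$
 \frac{\partial^j}{\partial e^j}\Bigl(\frac{n^{-e-1}}{\Gamma(-e)}\sum_{k\geq0}n^{-k}\sum_{m=0}^kg_mP_{m,k}(e)\Bigr),
$$
where
$$
 P_{m,k}(e):=(-e-1)(-e-2)\cdots(-e-m)\,E_{k-m}(-e-m)
$$
is integer-valued of degree at most $2k$. By the Leibniz rule, the coefficients of the part without logarithms form a $\C$-linear combination of the sequences
$$
 k\longmapsto\sum_{m=0}^kg_mP_{m,k}^{(i)}(e),\qquad 0\leq i\leq j.
$$
Each of these has exponential denominators, by Lemma~\ref{lem:intval}, the bound $\log\ell_{2k}=O(k)$, and the definition of a $G$-function.

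Sequences with exponential denominators form a $\Qbar$-vector space that is stable under shifts. We have thus shown that $Cd_k=\sum_\iota t_\iota d_{\iota,k}$ for all $k$, where the sum is finite, $t_\iota\in\C$, and each $(d_{\iota,k})_k$ lies in this space. Choose a $\Qbar$-linear map $\psi:\C\to\Qbar$ with $\psi(C)=1$. Then $d_k=\sum_\iota\psi(t_\iota)d_{\iota,k}$, which proves the assertion.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Let $a_n$ be $u_{Mn}$ or $v_{Mn}$, and suppose that $(a_n)$ is holonomic. Subsequences of a holonomic sequence along arithmetic progressions are holonomic \cite{stanley}. So we may assume that $2h$ divides $M$.

Let $\Sigma$ be the support of $X$, and put $\pi_x:=\P(X=x)$ for $x\in\Sigma$. Then $a_n$ is a homogeneous polynomial of degree $Mn$ in $(\pi_x)_{x\in\Sigma}$. Its coefficients are non-negative integers with sum at most $|\Sigma|^{Mn}$.

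\subsection{Centered laws with algebraic probabilities}
Suppose that $\E X=0$ and that all $\pi_x$ are algebraic. By the preceding observation, $\sum a_nz^n$ is a $G$-function. By Proposition~\ref{prop:llt}, it satisfies the hypothesis of Proposition~\ref{prop:hol} with $d_k=c_kM^{-k}$. Hence $(d_k)$ has exponential denominators, and so does $(c_k)$. This contradicts Proposition~\ref{prop:den}.

\subsection{General laws}
In the pinned case we first center the law. Since $X$ takes both signs, there is $\theta>0$ with $\E X\theta^X=0$. Replacing $\pi_x$ by $\pi_x\theta^x/\E\theta^X$ multiplies $u_n$ by $(\E\theta^X)^{-n}$, which preserves holonomicity. So in both cases we may assume $\E X=0$.

Choose $d$ such that $(a_n)$ satisfies (\ref{eqn:rec}) with polynomials of degree at most $d$. We read (\ref{eqn:rec}) as an infinite homogeneous linear system for the $(d+1)^2$ coefficients of $q_0,\dots,q_d$. Its entries are integer polynomials in $(\pi_x)$. It has a non-zero solution if and only if all its maximal minors vanish. By Hilbert's basis theorem, finitely many of these conditions suffice.

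Together with the conditions $\pi_x>0$, $\sum\pi_x=1$ and $\sum x\pi_x=0$, they define a non-empty semialgebraic subset of $\R^\Sigma$ over $\Q$. By the Tarski--Seidenberg principle \cite{bcr}, this set contains a point with real algebraic coordinates. That point is a centered law with support $\Sigma$ and algebraic probabilities for which $(a_n)$ is holonomic. We have just shown that no such law exists, and Theorem~\ref{thm:main} follows. \qed

\begin{thebibliography}{15}

\bibitem{andre}
Y.~Andr\'e.
\newblock S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de puret\'e et de dualit\'e.
\newblock {\em Ann. of Math. (2)}, 151:705--740, 2000.

\bibitem{adl}
F.~Aurzada, S.~Dereich, and M.~Lifshits.
\newblock Persistence probabilities for an integrated random walk bridge.
\newblock Preprint, arXiv, May 2012.

\bibitem{bcr}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real algebraic geometry}.
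\newblock Springer, Berlin, 1998.

\bibitem{brs}
A.~Bostan, K.~Raschel, and B.~Salvy.
\newblock Non-D-finite excursions in the quarter plane.
\newblock {\em J. Combin. Theory Ser. A}, 121:45--63, 2014.

\bibitem{fr}
S.~Fischler and T.~Rivoal.
\newblock On the values of $G$-functions.
\newblock {\em Comment. Math. Helv.}, 89:313--341, 2014.

\bibitem{fgs}
P.~Flajolet, S.~Gerhold, and B.~Salvy.
\newblock On the non-holonomic character of logarithms, powers, and the $n$th prime function.
\newblock {\em Electron. J. Combin.}, 11(2):A2, 2005.

\bibitem{fs}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic combinatorics}.
\newblock Cambridge University Press, Cambridge, 2009.

\bibitem{garoufalidis}
S.~Garoufalidis.
\newblock $G$-functions and multisum versus holonomic sequences.
\newblock {\em Adv. Math.}, 220:1945--1955, 2009.

\bibitem{gz}
S.~Garoufalidis and D.~Zagier.
\newblock Knots, perturbative series and quantum modularity.
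\newblock {\em SIGMA}, 20:055, 2024.

\bibitem{gp}
S.~Garrabrant and I.~Pak.
\newblock Words in linear groups, random walks, automata and P-recursiveness.
\newblock {\em J. Comb. Algebra}, 1:127--144, 2017.

\bibitem{lipshitz}
L.~Lipshitz.
\newblock The diagonal of a D-finite power series is D-finite.
\newblock {\em J. Algebra}, 113:373--378, 1988.

\bibitem{stanley}
R.~P. Stanley.
\newblock Differentiably finite power series.
\newblock {\em European J. Combin.}, 1:175--188, 1980.

\bibitem{stanley2}
R.~P. Stanley.
\newblock Weyl groups, the hard Lefschetz theorem, and the Sperner property.
\newblock {\em SIAM J. Algebraic Discrete Methods}, 1:168--184, 1980.

\bibitem{sullivan}
B.~D. Sullivan.
\newblock On a conjecture of Andrica and Tomescu.
\newblock {\em J. Integer Seq.}, 16:Article 13.3.1, 2013.

\bibitem{takacs}
L.~Tak\'acs.
\newblock Some asymptotic formulas for lattice paths.
\newblock {\em J. Statist. Plann. Inference}, 14:123--142, 1986.

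\end{thebibliography}

\end{document}
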